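\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\par\medskip\refstepcounter{para}\label{#1}%
  \noindent{\bf\thepara}\ }
\newcommand{\proof}{\par\smallskip\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}\\}

\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\ob}{{\rm ob}}
\newcommand{\length}{{\rm length}}
\newcommand{\Ecal}{{\cal E}}
\newcommand{\Lcal}{{\cal L}}
\newcommand{\Ocal}{{\cal O}}
\newcommand{\Wcal}{{\cal W}}
\newcommand{\Xcal}{{\cal X}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pdop}{{\mathbb P}}

\title{The image of the generalized Verschiebung}
\author{Claude}
\date{Autonomous unpublished manuscript}

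\begin{document}
\maketitle

\begin{abstract}
Frobenius pull-back defines a rational map $V$ between moduli spaces of
semistable vector bundles of degree zero on a curve in characteristic $p$.
We prove that $V$ is surjective for a general curve, in every genus, rank
and characteristic. For trivial determinant the same holds when $p$ does not
divide the rank. In genus two, rank two and odd characteristic we prove
surjectivity for every curve, and we compute the length of the fiber over
each stable bundle. On curves of gonality greater than $2p$ some of these
fibers are infinite.
\end{abstract}

\section{Introduction}
By a theorem of Weil, every semistable vector bundle of degree zero on a
compact Riemann surface comes from a local system. On a curve $X$ in
characteristic $p$, the bundles which are locally spanned by the horizontal
sections of a connection are the pull-backs under the Frobenius morphism
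$F:X\to X_1$. So the analogue of Weil's theorem is a statement about the
images of the rational maps
$$V:U_{X_1}(r)\dashrightarrow U_X(r)\,,\qquad
V:M_{X_1}(r)\dashrightarrow M_X(r)\,,\qquad [W]\mapsto[F^*W]\,.$$
Here $U_X(r)$ is the moduli space of semistable bundles of rank $r$ and
degree zero, and $M_X(r)$ is the one for trivial determinant. The map $V$ is
called the generalized Verschiebung. On $U_{X_1}(1)$ it is an isogeny. For
$r\geq2$ it has base points (see \cite{LP2}), so it can be dominant without
being surjective. Whether it is surjective is one of the questions raised by
Laszlo and Pauly in \cite{LP1} and \cite{LP2}.

Mehta and Subramanian \cite{MS} showed that $V$ is dominant for an ordinary
curve. In genus two and rank two its degree was computed by Osserman
\cite{Oss} and by Lange and Pauly \cite{LaP}. Related dominance questions for
flat bundles of rank two appear in \cite{PP}. The results on surjectivity
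which we know of come from explicit equations for $V$ on $M_{X_1}(2)$ in
genus two. The map is not surjective for $p=2$ and $X$ ordinary \cite{LP1},
and it is surjective for $p=3$ \cite{LP2}. Ducrohet \cite{Duc} studied the
equations for a general curve and $p\leq7$.

We answer the question for a general curve: $V$ maps onto $U_X(r)$ for all
$g$, $r$ and $p$, and onto $M_X(r)$ if $p\nmid r$. We also answer it for all
curves of genus two, in rank two and every odd characteristic. This falls
short of a complete answer. We do not treat the remaining special curves,
nor $M_X(r)$ when $p$ divides $r$.

In section \ref{DES}, we formulate the problem for bundles rather than
$S$--equivalence classes, and reduce it to the generic member of a family.

Section \ref{GEN} contains the result for general curves (theorem
\ref{genmain} and corollary \ref{gencor}). The substance of the proof is
Faltings' description \cite{Fal} of semistable bundles on Mumford curves.
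That bundles defined by representations of a Schottky group are Frobenius
pull-backs is an observation of Gieseker (see \cite{Gie1} and \cite{Gie2}).
Our part is the deduction from these two facts, which is short, but which we
have not found recorded.

Uniformization says nothing about a given curve over $\overline{\mathbb F}_p$.
In section \ref{TWO}, we use theta functions instead, and show that in genus
two the fiber of $V$ over a stable bundle $E$ has length
$$\frac{p^3+2p}{3}-c(E)\cdot\frac{p^3-p}{24}\,,$$
where $c(E)\leq4$ is the number of theta characteristics $\theta$ with
$H^0(E\otimes\theta)\neq0$ (see \ref{twomain}). The last section shows by an
example that the fibers over stable bundles need not be finite in higher
genus.

\medskip\noindent{\bf Notations.}
The ground field $k$ is algebraically closed of characteristic $p>0$, and $X$
is a smooth connected projective curve of genus $g\geq2$ with canonical
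bundle $\omega$. We write $X_1$ for its Frobenius twist. The map $V$ is
considered on the open set where $F^*W$ is semistable. Its image and its
fibers are those of this morphism.

\section{Frobenius descents}\label{DES}

\para{cartier}{\bf Cartier's theorem.}
A {\em descent} of a vector bundle $E$ on $X$ is a vector bundle $W$ on $X_1$
with $F^*W\cong E$. The bundle $F^*W$ has a canonical connection. By Cartier's
theorem (Theorem 5.1 in \cite{Katz}), this gives an equivalence between vector
bundles on $X_1$ and vector bundles on $X$ with a connection of $p$--curvature
zero. The same holds in families. Since $F^*$ multiplies degrees by $p$, a
descent of a (semi)stable bundle of degree zero is (semi)stable of degree
zero.

\para{prop}{\bf The property $(D_r)$.}
We say that $X$ has property $(D_r)$ if every semistable vector bundle of rank
$r$ and degree zero on $X$ has a descent.

\para{conseq}{\bf Lemma.}
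{\em Suppose that $X$ has property $(D_r)$. Then:

\begin{tabular}{rp{12cm}}
(1) & $V:U_{X_1}(r)\dashrightarrow U_X(r)$ is surjective;\\
(2) & $V:M_{X_1}(r)\dashrightarrow M_X(r)$ is surjective if $p\nmid r$;\\
(3) & Every semistable bundle $E$ of rank $r$ and degree zero is stratified,
i.e., there are bundles $E_n$ on the iterated twists $X_n$ with $E_0=E$ and
$F^*E_{n+1}\cong E_n$.
\end{tabular}}

\proof
Assertion (1) is clear. For (2), let $W$ be a descent of a semistable bundle
$E$ with trivial determinant, and set $N:=\det W$. Then $F^*N$ is trivial,
and so is its norm $N^{p}$. Choose $a$ with $ar\equiv-1$ modulo $p$. The bundle
$W\otimes N^a$ is a descent of $E$ with trivial determinant.

The curve $X_1$ is obtained from $X$ by an automorphism of $k$. Hence it has
property $(D_r)$ too, and (3) follows by induction.
\qed

\para{spread}{\bf Lemma.}
{\em Let $\Xcal\to S$ be a smooth family of curves over an irreducible variety,
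and let $L$ be an algebraically closed field containing $k(S)$. If $\Xcal_L$
has property $(D_r)$, then so does $\Xcal_s$ for all closed points $s$ of a
dense open subset of $S$.}

\proof
Semistable bundles of rank $r$ and degree zero on the fibers form a bounded
family. So there are an $S$--scheme $Q$ of finite type and a family $\Ecal$ of
such bundles on $\Xcal\times_SQ$ in which each of them occurs. Let $Q_1$ and
$\Wcal$ be the corresponding objects for the Frobenius twist of $\Xcal$ over
$S$. The scheme of isomorphisms between $\Ecal$ and $F^*\Wcal$ is of finite
type over $Q\times_SQ_1$. Therefore, the complement $Z\subset Q$ of its image
is constructible. The geometric points of $Z$ are the bundles without a
descent.

If the generic fiber of $Z\to S$ were not empty, it would contain a point whose
residue field is finite over $k(S)$. This field embeds into $L$, contradicting
the assumption. Thus the image of $Z$ in $S$ is a constructible set which
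misses the generic point, and we take the complement of its closure.
\qed

\section{The case of a general curve}\label{GEN}

\para{mumford}{\bf Mumford curves.}
Let $K$ be a complete discretely valued field. Consider a stable curve over its
valuation ring with smooth generic fiber $Y$. Assume that the special fiber is
split degenerate: its components are normalized by projective lines, and its
nodes and their branches are rational over the residue field. Then $Y$ is
called a Mumford curve. It remains one after a finite extension of $K$.

By \cite{Mum}, the rigid analytic space of $Y$ is a quotient $\Omega/\Gamma$.
Here $\Gamma$ is a free group of rank $g$ acting freely and discontinuously on
an open subset $\Omega\subset\pdop^1_K$. A representation
$\rho:\Gamma\to\GL_r(K)$ defines an action of $\Gamma$ on
$\Ocal_\Omega^{\oplus r}$. By rigid GAGA, the quotient is an algebraic vector
bundle $E_\rho$ on $Y$.

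\para{faltings}{\bf Theorem.} (Faltings \cite{Fal}, see also van der Put and
Reversat \cite{PR})
{\em Every semistable vector bundle of degree zero on a Mumford curve is of the
form $E_\rho$.}

\smallskip
The characteristic of $K$ is arbitrary here. The cited papers also describe
the representations which are needed. We only use their existence, and only
after a finite extension of $K$.

\para{genmain}{\bf Theorem.}
{\em Let $\Xcal\to S$ be a family of stable curves over an irreducible variety.
Suppose that the generic fiber is smooth, and that all components of one closed
fiber are rational. Then, for every $r\geq1$, the fibers over a dense open
subset of $S$ have property $(D_r)$.}

\proof
Let $s_0$ be the point with the degenerate fiber. Choose a discrete valuation
ring with fraction field $k(S)$ which dominates $\Ocal_{S,s_0}$. Let $K$ be the
completion of $k(S)$, and let $L$ be an algebraic closure of $K$. The special
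fiber of the induced family is a base change of the $k$--curve $\Xcal_{s_0}$,
so it is split degenerate. Hence $\Xcal_K$ is a Mumford curve.

Let $E$ be a semistable bundle of rank $r$ and degree zero on $\Xcal_L$. It is
defined over a finite extension $K'$ of $K$. By theorem \ref{faltings}, we may
assume that $E=E_\rho$ with $\rho:\Gamma\to\GL_r(K')$. The matrices
$\rho(\gamma)$ are constant. So the trivial connection on
$\Ocal_\Omega^{\oplus r}$ is $\Gamma$--invariant and gives an analytic
connection on $E_\rho$. A connection is a splitting of the Atiyah sequence,
hence this one is algebraic by GAGA. Its $p$--curvature is a homomorphism of
vector bundles whose pull-back to $\Omega$ vanishes, so it is zero. By
\ref{cartier}, the bundle $E$ has a descent. Now we apply lemma \ref{spread} to
the smooth part of the family.
\qed

\para{gencor}{\bf Corollary.}
{\em Fix $p$, $g\geq2$ and $r\geq1$. For all curves $X$ in a dense open subset
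of the moduli space of curves of genus $g$, every semistable bundle of rank $r$
and degree zero is a Frobenius pull-back, and is even stratified. The map $V$
is onto $U_X(r)$, and it is onto $M_X(r)$ if $p\nmid r$.}

\proof
The Hilbert scheme of tricanonical stable curves is irreducible (see
\cite{DM}), and it contains a rational curve with $g$ nodes. We apply theorem
\ref{genmain} and lemma \ref{conseq}.
\qed

\para{genrem}{\bf Remark.}
The field $k=\overline{\mathbb F}_p$ is allowed in the corollary. Theorem
\ref{genmain} also applies to many families of special curves. For instance,
the general plane curve of degree at least four degenerates to a union of
lines. The condition $p\nmid r$ cannot be dropped, by the example
$(p,g,r)=(2,2,2)$ of \cite{LP1}.

\section{The case of genus two}\label{TWO}

\para{setup}{\bf The setup.}
In this section $p$ is odd, and $X$ is an arbitrary curve of genus two with
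hyperelliptic involution $\iota$. We set $M:=M_X(2)$, $M_1:=M_{X_1}(2)$, and
$\ell:=(p^3-p)/24$. For a stable bundle $[E]\in M$, let $c(E)$ be the number of
theta characteristics $\theta$ with $H^0(E\otimes\theta)\neq0$.

\para{twomain}{\bf Theorem.}
{\em The map $V:M_1\dashrightarrow M$ is surjective. If $E$ is stable, then the
scheme $V^{-1}([E])$ is finite, and}
$$\length\,V^{-1}([E])\;=\;\frac{p^3+2p}{3}-c(E)\,\ell\;\geq\;
\frac{p^3+5p}{6}\,.$$

\smallskip
As in the degree computations of \cite{Oss} and \cite{LaP}, we subtract the
contribution of the base points from a B\'ezout number. What we have to add is
this contribution for an arbitrary stable bundle $E$ and a possibly nonreduced
base scheme (proposition \ref{local}).

\para{theta}{\bf Theta functions.}
Let $\Theta\subset\Pic^1(X)$ be the image of $X$. For $L\in\Pic^0(X)$ we write
$\Theta_L$ for its translate. We recall the description of $M$ due to
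Narasimhan and Ramanan \cite{NR}; for odd characteristic see \cite{LP2} and
\cite{Oss}. Sending $E$ to the divisor
$$D_E=\{N\in\Pic^1(X)\;|\;H^0(E\otimes N)\neq0\}$$
defines an isomorphism $M\cong|2\Theta|\cong\pdop^3$. It sends
$L\oplus L^{-1}$ to $\Theta_L+\Theta_{L^{-1}}$.

Let $H$ be the four dimensional space of linear forms on $M$. For
$N\in\Pic^1(X)$, the determinant of the cohomology of $E\otimes N$ defines a
nonzero form $\vartheta_N\in H$ up to a scalar. It vanishes at $[E]$ if and
only if $N\in D_E$. These forms have no common zero, so they span $H$.

The determinant of cohomology is defined for every family of rank two bundles
with trivial determinant. Since the stack of these bundles is smooth and
irreducible, the linear relations among the $\vartheta_N$ hold on all families.
So each $f\in H$ is a section of the determinant line bundle of any such
family, and it vanishes at the unstable members. Furthermore, we have
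$H^*(X,F^*W\otimes N)=H^*(X_1,W\otimes F_*N)$, and $F_*N$ has rank $p$. Thus,
we obtain a linear map
$$H\to H^0(M_1,\Ocal(p))\,,\qquad f\mapsto F^*f\,.$$
These forms of degree $p$ define $V$. Their common zeros are the points $[W]$
with $F^*W$ unstable. We call them the base points.

\para{four}{\bf Lemma.}
{\em If $E$ is stable, then $D_E$ contains no translate of $\Theta$, and
$c(E)\leq4$.}

\proof
Suppose that $D_E$ contains $\Theta_L$. By the theorem of the square, the
effective divisor $D_E-\Theta_L$ is linearly equivalent to $\Theta_{L^{-1}}$,
and hence equal to it. Then $[E]=[L\oplus L^{-1}]$, which is absurd.

The sixteen theta characteristics are the fixed points of
$N\mapsto\omega\otimes N^{-1}$. The system $|2\Theta|$ is base point free, and
the quotient of any two of its sections is invariant under this involution. So
$D_E$ has an even local equation at each theta characteristic, and it is
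singular at those which it contains.

For $\alpha\in\Pic^0(X)$ with $\alpha^2\cong\Ocal_X$, we have
$D_E.\Theta_\alpha=4$. Therefore, each of the sixteen curves $\Theta_\alpha$
contains at most two of the $c=c(E)$ points. On the other hand, two distinct
theta characteristics lie on exactly two of these curves, because their
difference is the difference of a unique unordered pair of Weierstrass points.
Counting pairs gives $c(c-1)\leq16$.
\qed

\para{base}{\bf The base points.}
Let $[W]$ be a base point, and set $E_0:=F^*W$. An extension of line bundles of
degree zero has a semistable pull-back, so $W$ is stable. The destabilizing
subbundle $\theta\subset E_0$ is not preserved by the canonical connection,
since otherwise it would descend to $W$. Its second fundamental form
$\theta\to\theta^{-1}\otimes\omega$ is therefore nonzero. As $\deg\theta\geq1$,
it is an isomorphism. Thus, $\theta$ is a theta characteristic, which we call
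the {\em type} of the base point. The sequence
\begin{equation}\label{oper}
0\to\theta\to E_0\to\theta^{-1}\to0
\end{equation}
does not split, because a line bundle of degree one has no connection.

Let $R$ be the completed local ring of $M_1$ at $[W]$, with maximal ideal
$\mm$. It is regular of dimension three, and it carries the universal
deformation $\Wcal$ of $W$ with trivial determinant. Set $\Ecal:=F^*\Wcal$.
Since $\Hom(\theta,\theta^{-1})=0$, the local Quot scheme of deformations of
the subbundle $\theta$ in $\Ecal$ is a closed subscheme $\Spec(R/I)$ of
$\Spec(R)$. Let $\Lcal$ be the subbundle over $R/I$. Its second fundamental
form is again an isomorphism, so $\Lcal^2\cong\omega$. Squaring is \'etale on
the Picard scheme, hence $\Lcal\cong\theta\otimes_kR/I$.

\para{dormant}{\bf Dormant opers.}
A dormant oper of type $\theta$ consists of a rank two bundle with trivial
determinant, a connection with trivial determinant and $p$--curvature zero, and
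a subbundle isomorphic to $\theta$ whose second fundamental form is an
isomorphism. Since $p$ is odd, projectivization identifies the moduli scheme of
these objects with Mochizuki's scheme of dormant indigenous bundles on $X$. We
use the following theorem of Mochizuki \cite{Moc}; see also \cite{Wak}.

\smallskip
{\em The stack of dormant indigenous bundles is finite and flat over the stack
of smooth curves. In genus two its degree is $\ell=(p^3-p)/24$.}

\smallskip
A horizontal line subbundle of a dormant oper maps nontrivially to
$\theta^{-1}$, so the Cartier descent of a dormant oper is stable. By
\ref{cartier} and \ref{base}, the points of the moduli scheme are therefore the
base points of type $\theta$, and its local rings are the rings $R/I$. For each
of the sixteen theta characteristics, we obtain
\begin{equation}\label{count}
\sum_{\mbox{\scriptsize base points of type }\theta}\length(R/I)=\ell\,.
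\end{equation}

\para{local}{\bf Proposition.}
{\em Let $E$ be stable, and let $H_E\subset H$ be the space of forms vanishing
at $[E]$. At a base point of type $\theta$, let $J\subset R$ be the ideal
generated by $F^*H_E$. Then}
$$\length(R/J)=\left\{\begin{array}{rl}
\length(R/I)&\mbox{if }H^0(E\otimes\theta)=0\,,\\
2\cdot\length(R/I)&\mbox{if }H^0(E\otimes\theta)\neq0\,.
\end{array}\right.$$

\proof
We fix a local trivialization of $\Ocal(p)$ and compute the leading terms of
the theta functions in five steps.

\step{Step 1: An isomorphism $H^0(\omega^2)\cong I/\mm I$.}
The obstruction to lifting the subbundle $\Lcal$ from $R/I$ to $R/\mm I$ is a
class
$$\ob\in H^1(\theta^{-2})\otimes I/\mm I\,.$$
By Serre duality, it is a linear map $H^0(\omega^2)\to I/\mm I$. If its image
were contained in a hyperplane $I'/\mm I$, then $\Lcal$ would lift to $R/I'$,
contrary to the definition of $I$. So the map is surjective. By (\ref{count}),
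the ideal $I$ is $\mm$--primary, and it needs at least three generators. Since
$h^0(\omega^2)=3$, the map is an isomorphism. We use it to identify the two
spaces. Any lift of a basis generates $I$ and is a regular sequence in $R$.

\step{Step 2: The cohomology of $\Ecal\otimes N$.}
For every $N\in\Pic^1(X)$, the sequence (\ref{oper}) gives isomorphisms
$$H^0(\theta\otimes N)\cong H^0(E_0\otimes N)\,,\qquad
H^1(E_0\otimes N)\cong H^1(\theta^{-1}\otimes N)\,.$$
Indeed, for $N\neq\theta$ the groups $H^0(\theta^{-1}\otimes N)$ and
$H^1(\theta\otimes N)$ vanish. For $N=\theta$ the coboundary
$H^0(\Ocal_X)\to H^1(\omega)$ is bijective, because (\ref{oper}) does not split.
Hence the cohomology of $\Ecal\otimes N$ is computed, compatibly with base
change, by a complex
$$A_N:\;H^0(\theta\otimes N)\otimes R\longrightarrow
H^1(\theta^{-1}\otimes N)\otimes R\,,$$
and $F^*\vartheta_N$ equals $\det A_N$ up to a unit.

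Since $\Lcal\cong\theta\otimes_kR/I$, all sections of $E_0\otimes N$ lift to
$R/I$. So the entries of $A_N$ lie in $I$, and $A_N(s)$ modulo $\mm I$ is the
obstruction to lifting the section $s$ to $R/\mm I$. To compute it, choose
local lifts $\Lcal_i$ of $\Lcal$ and local lifts $s_i\in\Lcal_i\otimes N$ of
$s$. The image of $s_i-s_j$ in $\theta^{-1}\otimes N\otimes I/\mm I$ is the
cocycle of the $\Lcal_i$ applied to $s$. Thus, up to sign, $A_N$ modulo $\mm I$
is the cup product with $\ob$. Under Serre duality and step 1, it becomes the
multiplication
\begin{equation}\label{mult}
H^0(\theta\otimes N)\otimes H^0(\omega\otimes\theta\otimes N^{-1})
\longrightarrow H^0(\omega^2)=I/\mm I\,.
\end{equation}

\step{Step 3: The linear terms.}
By step 2, we have $F^*H\subset I$. Let $\lambda:H\to I/\mm I=H^0(\omega^2)$ be
the induced map. For $N\neq\theta$, we can write
$\theta\otimes N=\Ocal_X(x+y)$ with $y\neq\iota x$. Both factors in
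(\ref{mult}) have dimension one, so $\lambda(\vartheta_N)$ is a nonzero
quadratic differential with divisor
$$x+\iota x+y+\iota y\,.$$
These differentials span $H^0(\omega^2)=\Sym^2H^0(\omega)$. For $N=\theta$, the
matrix $A_\theta$ has size two, so $F^*\vartheta_\theta\in I^2$. It follows
that $\lambda$ is surjective, with kernel spanned by $\vartheta_\theta$.

\step{Step 4: The quadratic term of $\vartheta_\theta$.}
For a linear form $\eta$ on $H^0(\omega^2)$, let $\delta(\eta)$ be the
determinant of the symmetric form $(s,t)\mapsto\eta(st)$ on $H^0(\omega)$. Then
$\delta$ is an element of $\Sym^2(I/\mm I)$. By (\ref{mult}), the class of
$F^*\vartheta_\theta$ in $I^2/\mm I^2$ is a nonzero multiple of the image of
$\delta$. If $\eta\neq0$ and $\delta(\eta)=0$, then the symmetric form has rank
one. In this case $\eta$ is, up to a scalar, the evaluation at a point of $X$.

\step{Step 5: The ideal $J$.}
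If $H^0(E\otimes\theta)=0$, then $\vartheta_\theta\notin H_E$. So $\lambda$
maps $H_E$ onto $I/\mm I$, and $J=I$.

Suppose now that $\vartheta_\theta\in H_E$. Then $H_E=\lambda^{-1}(\ker\eta)$
for a nonzero linear form $\eta$. If $\eta$ were the evaluation at a point $x$,
then by step 3 the divisor $D_E$ would contain $\theta^{-1}(x+y)$ for all
$y\neq\iota x$. This is excluded by lemma \ref{four}. Hence
$\delta(\eta)\neq0$.

Choose a basis $\vartheta_\theta,f_1,f_2$ of $H_E$ and a form $f_3\notin H_E$,
and set $z_i:=F^*f_i$. Then $z_1,z_2,z_3$ is a regular sequence generating $I$.
Since $\delta(\eta)\neq0$, the coefficient of $z_3^2$ in $\delta$ is not zero.
Moreover, $\mm I^2\subset(z_1,z_2)+\mm z_3^2$. So $F^*\vartheta_\theta$ is a
unit times $z_3^2$ modulo $(z_1,z_2)$. We conclude that $J=(z_1,z_2,z_3^2)$,
and this ideal has twice the colength of $I$.
\qed

\para{twoproof}{\bf Proof of theorem \ref{twomain}.}
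Let $E$ be stable, and let $Z\subset M_1\cong\pdop^3$ be the zero scheme of
$F^*H_E$. It is cut out by three forms of degree $p$. By proposition
\ref{local}, the finitely many base points are isolated points of $Z$. Their
complement in $Z$ is the scheme $V^{-1}([E])$, which is therefore projective.
For $f\notin H_E$, the form $F^*f$ has no zero on it. So it is finite.

Now B\'ezout's theorem, proposition \ref{local} and (\ref{count}) yield
$$\length\,V^{-1}([E])=p^3-(16+c(E))\,\ell=\frac{p^3+2p}{3}-c(E)\,\ell\,.$$
By lemma \ref{four}, this number is at least $(p^3+5p)/6$. In particular, the
fiber is not empty. The remaining points $[L\oplus L^{-1}]$ of $M$ lie in the
image because $F^*:\Pic^0(X_1)\to\Pic^0(X)$ is an isogeny.
\qed

\para{twocor}{\bf Corollary.}
{\em On every curve of genus two in odd characteristic, each stable bundle of
rank two and degree zero is stratified.}

\proof
Such a bundle is the tensor product of a line bundle of degree zero and a
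stable bundle with trivial determinant. Both factors have a descent. The
resulting descent is again stable of degree zero, so we can repeat the argument
on $X_1$.
\qed

\section{An example with infinite fibers}\label{EXA}

\para{exa0}
Pauly \cite{Pau} found a one dimensional family of stable bundles in
characteristic two which are trivialized by a power of Frobenius. In the
following example the common pull-back is stable, and $p$ is arbitrary. We use
the failure of injectivity of Frobenius on the cohomology of negative line
bundles, which was studied by Tango \cite{Tan}.

\para{exa1}{\bf Proposition.}
{\em If the gonality of $X$ is greater than $2p$, then there is a stable bundle
$[E]\in M_X(2)$ for which $V^{-1}([E])$ has positive dimension.}

\proof
The gonality is at most $(g+3)/2$, so $g\geq4p-1$. The bundle
$B:=F_*\Ocal_X/\Ocal_{X_1}$ has rank $p-1$ and slope $g-1$. By the theorem of
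Mukai and Sakai \cite{MuS}, a bundle of rank $n$ and slope $\mu$ has a line
subbundle of degree at least $\mu-g(n-1)/n$. For $B$ this bound is
$g/(p-1)-1\geq2$. Hence there is a line bundle $L$ of degree one on $X_1$ with
$H^0(B\otimes L^{-2})\neq0$. We set $P:=F^*L$, which has degree $p$.

The space $H^0(B\otimes L^{-2})$ is the kernel of
$$F^*:H^1(X_1,L^{-2})\longrightarrow H^1(X,P^{-2})\,.$$
The differential embeds $B$ into $F_*\omega$, and $h^0(P^2)\leq1$ by the
assumption on the gonality. So the dimension of this kernel is at most
$$h^0(\omega\otimes P^{-2})=h^0(P^2)+g-1-2p\leq g-2p\,.$$
Since $h^1(L^{-2})=g+1$, the image of $F^*$ has dimension at least $2p+1$.

If an extension $0\to P^{-1}\to E\to P\to0$ is not stable, then $P(-D)$ lifts
to $E$ for an effective divisor $D$ of degree $p$. Its class lies in the kernel
of $H^1(P^{-2})\to H^1(P^{-2}(D))$, which has dimension $p$. As $D$ varies,
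these classes form a set of dimension at most $2p$. Thus, there is a class
$\xi\in H^1(L^{-2})$ such that $F^*\xi$ defines a stable bundle $E$.

Take $\zeta\neq0$ with $F^*\zeta=0$. For $t\in k$, let $W_t$ be the extension
of $L$ by $L^{-1}$ with class $\xi+t\zeta$. All the $W_t$ are descents of $E$,
and so they are stable. We have $\dim\Hom(L^{-1},W_t)=1$. Indeed, two
independent homomorphisms would become dependent at some point, because their
determinant is a section of $L^2$. A nonzero combination would vanish there and
give a subbundle of nonnegative degree. Consequently, the bundle $W_t$
determines its extension class up to a scalar. Since $F^*\xi\neq0$, no two of
the classes $\xi+t\zeta$ are proportional, and the $W_t$ are pairwise
nonisomorphic.
\qed

\para{exa2}{\bf Remark.}
Let $p$ be odd. A general curve whose genus is large with respect to $p$
satisfies the assumptions of both corollary \ref{gencor} and proposition
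\ref{exa1}. For such a curve, $V:M_{X_1}(2)\dashrightarrow M_X(2)$ is
surjective, but it is not quasi-finite over the stable locus.

{\small
\begin{thebibliography}{99}
\bibitem{DM} P.~Deligne, D.~Mumford, {\em The irreducibility of the space of
curves of given genus}, Publ. Math. IH\'ES {\bf 36} (1969).
\bibitem{Duc} L.~Ducrohet, {\em The Frobenius action on rank 2 vector bundles
over curves in small genus and small characteristic}, Ann. Inst. Fourier
{\bf 59} (2009).
\bibitem{Fal} G.~Faltings, {\em Semistable vector bundles on Mumford curves},
Invent. Math. {\bf 74} (1983).
\bibitem{Gie1} D.~Gieseker, {\em Stable vector bundles and the Frobenius
morphism}, Ann. Sci. \'Ecole Norm. Sup. {\bf 6} (1973).
\bibitem{Gie2} D.~Gieseker, {\em Flat vector bundles and the fundamental group
in non-zero characteristics}, Ann. Scuola Norm. Sup. Pisa {\bf 2} (1975).
\bibitem{Katz} N.~Katz, {\em Nilpotent connections and the monodromy theorem:
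applications of a result of Turrittin}, Publ. Math. IH\'ES {\bf 39} (1970).
\bibitem{LaP} H.~Lange, C.~Pauly, {\em On Frobenius-destabilized rank-2 vector
bundles over curves}, Comment. Math. Helv. {\bf 83} (2008).
\bibitem{LP1} Y.~Laszlo, C.~Pauly, {\em The action of the Frobenius map on rank
2 vector bundles in characteristic 2}, J. Algebraic Geom. {\bf 11} (2002).
\bibitem{LP2} Y.~Laszlo, C.~Pauly, {\em The Frobenius map, rank 2 vector
bundles and Kummer's quartic surface in characteristic 2 and 3}, Adv. Math.
{\bf 185} (2004).
\bibitem{MS} V.~B.~Mehta, S.~Subramanian, {\em Nef line bundles which are not
ample}, Math. Z. {\bf 219} (1995).
\bibitem{Moc} S.~Mochizuki, {\em Foundations of $p$-adic Teichm\"uller theory},
AMS/IP Studies in Advanced Mathematics {\bf 11}, 1999.
\bibitem{MuS} S.~Mukai, F.~Sakai, {\em Maximal subbundles of vector bundles on
a curve}, Manuscripta Math. {\bf 52} (1985).
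\bibitem{Mum} D.~Mumford, {\em An analytic construction of degenerating curves
over complete local rings}, Compositio Math. {\bf 24} (1972).
\bibitem{NR} M.~S.~Narasimhan, S.~Ramanan, {\em Moduli of vector bundles on a
compact Riemann surface}, Ann. of Math. {\bf 89} (1969).
\bibitem{Oss} B.~Osserman, {\em The generalized Verschiebung map for curves of
genus 2}, Math. Ann. {\bf 336} (2006).
\bibitem{Pau} C.~Pauly, {\em A smooth counterexample to Nori's conjecture on
the fundamental group scheme}, Proc. Amer. Math. Soc. {\bf 135} (2007).
\bibitem{PP} T.~T.~Pham, C.~Pauly, {\em Nonabelian Hodge theory in positive
characteristic for rank-2 vector bundles over curves}, arXiv:2611.15312.
\bibitem{PR} M.~van der Put, M.~Reversat, {\em Fibr\'es vectoriels semi-stables
sur une courbe de Mumford}, Math. Ann. {\bf 273} (1986).
\bibitem{Tan} H.~Tango, {\em On the behavior of extensions of vector bundles
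under the Frobenius map}, Nagoya Math. J. {\bf 48} (1972).
\bibitem{Wak} Y.~Wakabayashi, {\em An explicit formula for the generic number
of dormant indigenous bundles}, Publ. Res. Inst. Math. Sci. {\bf 50} (2014).
\end{thebibliography}}

\end{document}
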